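\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}

\title{Combinatorics of commuting Baxter operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the free associative algebra with $d$ commuting Baxter operators
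of arbitrary weights, together with its analogue for a totally associative
product of $n$ factors. A linear basis is given by planar trees carrying $d$
decorations whose supports contain no broken circuit. The algebra embeds in
an algebra of rational functions.

From the basis we obtain an algebraic equation for the multigraded generating
series, and a closed formula for the dimension of every homogeneous component,
for all $n$ and $d$. This solves a problem of Au and Bremner. We also find all
multilinear identities of partial integration and partial summation of
matrix-valued functions of $d$ variables. Finally, we show that the free
$n$-ary dendriform algebras and quadri-algebras embed in the corresponding
free Baxter algebras, and we compute their dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a vector space with a multilinear product of $n\ge2$ factors which
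is \emph{totally associative}: all $n$ ways of composing the product with
itself agree. A linear map $\beta:A\to A$ is a \emph{Baxter operator} (or
Rota--Baxter operator) \emph{of weight $\lambda$} if
\begin{equation}\label{E:baxter}
\beta(x_1)\cdots\beta(x_n)=
\sum_{\emptyset\ne I\subseteq\{1,\dots,n\}}\lambda^{|I|-1}\,
\beta(\hat x_1\cdots\hat x_n),
\end{equation}
where $\hat x_i=x_i$ for $i\in I$ and $\hat x_i=\beta(x_i)$ for $i\notin I$.
For $n=2$ this reads
$\beta(x)\beta(y)=\beta\bigl(\beta(x)y+x\beta(y)+\lambda xy\bigr)$ and goes
back to Baxter~\cite{Ba}. The $n$-ary form is due to Bai, Guo, Li and
Wu~\cite{BGLW}.

The case of one operator and a binary product is well understood. The free
commutative algebra was described by Rota~\cite{Ro} and Cartier~\cite{Ca}, and
the free noncommutative one by Ebrahimi-Fard and Guo~\cite{EG}. Aguiar and
Moreira~\cite{AM} gave a basis of decorated trees for the latter and computed
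its dimensions and generating series; see also Guo and Sit~\cite{GS}.

Several \emph{commuting} operators appear as soon as one integrates a function
of several variables in each variable separately. Two such operators give rise
to the quadri-algebras of Aguiar and Loday~\cite{AL}, and three to the
octo-algebras of Leroux~\cite{Le}. Au and Bremner have recently counted the
monomials in commuting operators that satisfy no further
relation~\cite{AB1,AB2}, and have introduced ternary analogues of dendriform
algebras and quadri-algebras~\cite{AB2}. In~\cite[\S2]{AB2} they pose the
following problem. Consider the free $n$-ary algebra on one generator with $d$
commuting Baxter operators of weight $0$. \emph{Find a closed formula for the
dimension of the component of degree $p$ in the generator and of degree $m_c$
in the $c$-th operator.} To our knowledge, the answer was known only for $n=2$
and $d=1$.

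The usual normal form, in which one forbids the left-hand side
of~\eqref{E:baxter}, is of no use here. For two commuting operators $P$ and
$Q$ of weight $0$, expanding $P(x)\,PQ(y)\,Q(z)$ in two ways gives
\[
P\bigl(P(x)Q(y)+x\,PQ(y)\bigr)\,Q(z)=P(x)\,Q\bigl(PQ(y)\,z+P(y)Q(z)\bigr),
\]
and none of these four monomials can be expanded further.

In this paper we solve the problem for all $n$ and $d$. We regard a planar
tree with $p$ leaves as a graph on the vertices $0,\dots,p$. Each cycle of this
graph yields a relation, and within one tree the relations of each operator can
be handled separately, by means of broken circuits. Different trees interact
only through associativity. This leads to a basis, valid for arbitrary weights
(Proposition~\ref{P:basis}). Counting it gives the generating series
(Proposition~\ref{P:series}) and the closed formula
(Proposition~\ref{P:formula}). The formula is an alternating sum of products
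of binomial coefficients, in which the number of summation indices depends
only on $d$.

We prove linear independence by means of an embedding into an algebra of
rational functions, and this has further consequences. The free $n$-ary algebra
embeds in the free binary one. Partial integration and partial summation of
matrices satisfy no multilinear identities beyond the expected ones. The
quadratic relations of Au and Bremner, found by computer for $n=3$ and $d\le2$,
imply all other relations among their operations, and the same is true for
every $n$ and $d$.

Several of our tools are classical. The use of rational functions in this
context comes from mould calculus, and was applied to dendriform algebras by
Chapoton~\cite{Ch}. Broken circuits are due to Whitney~\cite{Wh}. Their use for
products of reciprocals of linear forms, and the dual bases given by iterated
residues, may be found in Szenes~\cite{Sz}, Brion and Vergne~\cite{BV}, and
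Proudfoot and Speyer~\cite{PS}. We reprove the versions we need in
Lemmas~\ref{L:straighten} and~\ref{L:dual}. The new ingredient is an ordering
of each tree that makes these bases compatible with associativity, for all
operators at once.

Section~\ref{S:free} introduces the decorated trees and proves that they form a
basis. The enumeration is carried out in Section~\ref{S:comb}. Integrals and
sums are treated in Section~\ref{S:integrals}, and dendriform algebras in
Section~\ref{S:dend}.

\subsection*{Notation}
We work over a field $\kk$. Algebras need not be unital. We fix $n\ge2$,
$d\ge1$ and weights $\lambda_1,\dots,\lambda_d\in\kk$, and we write
\[
r=n-1,\qquad [d]=\{1,\dots,d\},\qquad \N=\{0,1,2,\dots\}.
\]

\section{Free algebras with commuting Baxter operators}\label{S:free}

Let $B=B_{n,d}$ be the free totally associative $n$-ary algebra on one
generator $x$ with commuting Baxter operators $\beta_1,\dots,\beta_d$ of weights
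$\lambda_1,\dots,\lambda_d$. Let $B(p)$ be its component of degree $p$ in $x$.
It vanishes unless $p\equiv1\pmod r$, and from now on $p$ denotes such an
integer.

All defining identities keep their variables in the same order. Hence $B(p)$ is
the arity $p$ component of a nonsymmetric operad, and the free algebra on a
vector space $V$ is $\bigoplus_pB(p)\otimes V^{\otimes p}$. When all weights
vanish, this is the operad $\mathcal{RB}_{n,d}$ of~\cite{AB2}.

\subsection{Decorated trees}\label{S:trees}

An \emph{arc} is a pair of integers $(i,j)$ with $0\le i<j\le p$ and
$j-i\equiv1\pmod r$. We view it as an interval, which stands for the factors
$i+1,\dots,j$ of a product, and also as an edge on the vertex set
$\{0,\dots,p\}$. Arcs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$.

A \emph{tree} of degree $p$ is a set $G$ of pairwise noncrossing arcs that
contains the \emph{root} $(0,p)$ and the \emph{leaves} $(i-1,i)$. The arcs of
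$G$ other than the leaves are its \emph{nodes}. The \emph{children} of a node
$e$ are the maximal arcs of $G$ strictly contained in $e$. They divide $e$ into
consecutive intervals, so their number $k(e)$ is at least $2$ and is congruent
to $1$ modulo $r$. The tree is \emph{$n$-ary} if $k(e)=n$ for every node. Every
tree is contained in an $n$-ary tree.

Since arcs do not cross, a cycle of the graph $G$ with vertices
$i_0<\dots<i_k$ consists of a \emph{top} $(i_0,i_k)$ and of the \emph{sides}
$(i_0,i_1),\dots,(i_{k-1},i_k)$. A node and its children form a cycle, which we
call a \emph{face}. Suppose that $G$ is given a total order $\prec$. A
\emph{broken circuit} is a cycle with its smallest arc removed. A set of arcs is
\emph{unbroken} if it contains no broken circuit. In particular, an unbroken set
is a forest.

A \emph{decoration} of $G$ is a tuple $\alpha=(\alpha_1,\dots,\alpha_d)$ of
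functions $\alpha_c:G\to\N$. We write $|\alpha_c|=\sum_e\alpha_c(e)$ and
$\beta^{\alpha(e)}=\prod_c\beta_c^{\alpha_c(e)}$. Assign to a leaf $e$ the value
$\beta^{\alpha(e)}(x)$, and to a node $e$ the value
$\beta^{\alpha(e)}(v_1\cdots v_k)$, where $v_1,\dots,v_k$ are the values of its
children from left to right. The value of the root is denoted by
$[G,\alpha]\in B(p)$. These elements span $B(p)$, even if we only use $n$-ary
trees. By associativity,
\begin{equation}\label{E:assoc}
[G,\alpha]=[G\setminus\{e\},\alpha]
\end{equation}
whenever $e$ is a node other than the root and $\alpha_c(e)=0$ for all $c$.

Let $T$ be an $n$-ary tree. A node of $T$ is \emph{movable} if it is neither the
root nor the last child of its parent. The \emph{standard order} on $T$ is
defined as follows. The root is smallest, then come the other arcs that are not
movable, and then the movable ones. Within each of the last two groups,
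\begin{equation}\label{E:order}
(i,j)\succ(i',j')\quad\text{if $i<i'$, or if $i=i'$ and $j>j'$.}
\end{equation}

\begin{definition}\label{D:normal}
A decorated $n$-ary tree $(T,\alpha)$ is \emph{normal} if:
\begin{enumerate}
\item[$(\mathrm N_1)$] for every $c$, the support of $\alpha_c$ is unbroken in
the standard order;
\item[$(\mathrm N_2)$] every movable arc of $T$ is in the support of some
$\alpha_c$.
\end{enumerate}
\end{definition}

\begin{example}\label{Ex:normal}
Let $n=2$ and $p=3$, and write $ij$ for $(i,j)$. The tree of $x(xx)$ has no
movable arc. In the tree of $(xx)x$ the arc $02$ is movable, and the standard
order is $03\prec23\prec12\prec01\prec02$. The broken circuits of this tree are
$\{01,02\}$, $\{02,23\}$ and $\{01,12,23\}$. A decoration of it is normal when
no operator is present on all the arcs of one of these sets, and some operator
is present on $02$.
\end{example}

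\subsection{Relations along cycles}\label{S:cycles}

Given a tree $G$, take commuting variables $y_{c,e}$ for $c\in[d]$ and $e\in G$,
and define a linear map
\[
\ev_G:\kk[y_{c,e}]\to B(p),\qquad
\prod_{c,e}y_{c,e}^{\alpha_c(e)}\mapsto[G,\alpha].
\]
Fix $c$ and omit it from the notation. For a nonempty set $K$ of arcs put
\[
Y_K=\prod_{e\in K}y_e,\qquad
Z_K=\sum_{\emptyset\ne I\subseteq K}\lambda^{|I|-1}\prod_{e\in K\setminus I}y_e .
\]
For a cycle $C$ with top $e_0$ and set of sides $K$, put $R_C=Y_K-y_{e_0}Z_K$.

\begin{lemma}\label{L:cycles}
For every $c$ and every cycle $C$ of $G$, the map $\ev_G$ vanishes on the ideal
generated by $R_C$.
\end{lemma}

\begin{proof}
By~\eqref{E:assoc} we may enlarge $G$ and assume that it is $n$-ary. Suppose
first that $C$ is a face. Let $v_1,\dots,v_n$ be the values of its sides for
some decoration $\alpha$. Since the operators commute, multiplying the monomial
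of $\alpha$ by the variable of the $i$-th side replaces $v_i$ by $\beta_c(v_i)$.
Multiplying it by $y_{e_0}$ applies $\beta_c$ directly to the product of the
sides. The claim is therefore~\eqref{E:baxter}, applied to $v_1,\dots,v_n$.

If $C$ is not a face, some child $f$ of $e_0$ is the union of a set
$K'\subsetneq K$ of at least two sides. Let $K''=K\setminus K'$. Let $C'$ be the
cycle with top $f$ and sides $K'$, and let $C''$ be the cycle with top $e_0$ and
sides $K''\cup\{f\}$. Both have fewer sides than $C$. We have
\begin{align*}
Z_K&=Z_{K'}Y_{K''}+Y_{K'}Z_{K''}+\lambda Z_{K'}Z_{K''},\\
Z_{K''\cup\{f\}}&=Y_{K''}+y_fZ_{K''}+\lambda Z_{K''}.
\end{align*}
Hence $R_C=Z_{K'}R_{C''}+(Y_{K''}-y_{e_0}Z_{K''})R_{C'}$, and we conclude by
induction.
\end{proof}

\begin{lemma}\label{L:straighten}
Let $G$ be a tree with any total order. Every $[G,\alpha]$ is a linear
combination of elements $[G,\gamma]$ such that $\supp\gamma_c$ is unbroken and
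$|\gamma_c|\le|\alpha_c|$ for all $c$.
\end{lemma}

\begin{proof}
The terms of highest degree of $R_C$ are the products
$\pm\prod_{e\in C\setminus\{f\}}y_e$, one for each $f\in C$. Suppose that
$\supp\alpha_c$ contains $C\setminus\{g\}$, where $g$ is the smallest arc of the
cycle $C$. By Lemma~\ref{L:cycles} we may rewrite $[G,\alpha]$ as a combination
of terms in which only $\alpha_c$ has changed. In each term, either $|\alpha_c|$
has decreased, or one unit has been moved from an arc $f\succ g$ to $g$. This
process terminates.
\end{proof}

We now order the $n$-ary trees of a given degree. The \emph{division points} of
a node are the endpoints $j_0<j_1<\dots<j_n$ of its children. To compare two
trees, compare the division points of their roots lexicographically. If these
agree, compare recursively the subtrees below the first child, then those below
the second child, and so on. This is a total order $<$. If $T'<T$, then $T$ and
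$T'$ have a common node whose division points are lexicographically smaller
in~$T'$.

Let $e$ be a movable arc of $T$ with parent $f$. In $T\setminus\{e\}$ the node
$f$ has $2n-1$ children. Adding the arc that covers the last $n$ of them
produces an $n$-ary tree $T_e$. If $e$ is the $t$-th child of $f$, then $t<n$.
The division points $j_0,\dots,j_{t-1}$ of $f$ do not change and $j_t$
decreases, and nothing changes outside $f$. Thus
\begin{equation}\label{E:rotate}
T\setminus\{e\}\subset T_e\qquad\text{and}\qquad T_e<T.
\end{equation}

\begin{lemma}\label{L:span}
Every $[T,\alpha]$ is a linear combination of elements $[T',\gamma]$ with
$(T',\gamma)$ normal and $|\gamma_c|\le|\alpha_c|$ for all $c$.
\end{lemma}

\begin{proof}
We use induction on the $n$-ary tree $T$. By Lemma~\ref{L:straighten} we may
assume $(\mathrm N_1)$. If $(\mathrm N_2)$ fails at a movable arc $e$, extend
$\alpha$ by zero from $T\setminus\{e\}$ to $T_e$. Then $[T,\alpha]=[T_e,\alpha]$
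by~\eqref{E:assoc}, and the induction hypothesis applies by~\eqref{E:rotate}.
\end{proof}

\subsection{Rational functions}\label{S:rational}

For $k\ge1$ let $\cR(k)$ be the field of rational functions over $\kk$ in the
variables $u_{c,i}$, where $c\in[d]$ and $1\le i\le k$. The space
$\cR=\bigoplus_k\cR(k)$ is an associative algebra: to multiply $f\in\cR(k)$ by
$g\in\cR(k')$, shift the second index of each variable of $g$ by $k$ and take the
ordinary product. For $0\le i<j$ put
\[
u_{c,(i,j)}=\sum_{\emptyset\ne I\subseteq\{i+1,\dots,j\}}
\lambda_c^{|I|-1}\prod_{h\in I}u_{c,h}.
\]
This is the sum of $u_{c,i+1},\dots,u_{c,j}$ for the associative operation
$a\oplus b=a+b+\lambda_cab$. Define commuting operators on $\cR$ by
\[
\beta_c(f)=f/u_{c,(0,k)}\qquad\text{for }f\in\cR(k).
\]
They satisfy~\eqref{E:baxter} for the $n$-fold product. Indeed, for homogeneous
arguments and after clearing denominators, \eqref{E:baxter} says that
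\[
a_1\oplus\dots\oplus a_n=\sum_{I\ne\emptyset}\lambda_c^{|I|-1}\prod_{i\in I}a_i.
\]
Hence there is a morphism $\rho:B\to\cR$ that sends $x$ to $1\in\cR(1)$. It is
given by
\begin{equation}\label{E:rho}
\rho[G,\alpha]=\prod_{c\in[d]}\prod_{e\in G}u_{c,e}^{-\alpha_c(e)}.
\end{equation}

For the rest of this subsection we consider a single set of variables
$u_1,\dots,u_p$ and weight $0$, so that $u_{(i,j)}=u_{i+1}+\dots+u_j$. The linear
form of an arc lies in the span of the forms of a set of arcs exactly when that
set contains a path joining its endpoints. For a function $\gamma$ from a set of
arcs to $\N$, write $u^{-\gamma}=\prod_eu_e^{-\gamma(e)}$.

Let $G$ be a totally ordered tree, and let $\alpha:G\to\N$ have unbroken support
$\{e_1\succ e_2\succ\dots\succ e_s\}$. The forms $t_k=u_{e_k}$ are linearly
independent. Complete them to a basis $t_1,\dots,t_p$ of the space of linear
forms. The \emph{level} of an arc $f$, not necessarily in $G$, is the least $k$
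such that $u_f$ is in the span of $t_1,\dots,t_k$. Embed $\kk(u_1,\dots,u_p)$ in
the field of iterated Laurent series $\kk((t_p))\cdots((t_2))((t_1))$, and let
\[
\varphi_\alpha:\kk(u_1,\dots,u_p)\to\kk
\]
extract the coefficient of the monomial
$t_1^{-\alpha(e_1)}\cdots t_s^{-\alpha(e_s)}$.

\begin{lemma}\label{L:dual}
With this notation:
\begin{enumerate}
\item[(i)] If $\varphi_\alpha(u^{-\gamma})\ne0$, then $\supp\gamma$ has an arc of
each of the levels $1,\dots,s$, and no arc of higher level.
\item[(ii)] An arc $f\in G$ of level $k\le s$ satisfies $f\succeq e_k$.
\item[(iii)] If $\gamma:G\to\N$ has unbroken support, then
$\varphi_\alpha(u^{-\gamma})$ is $1$ if $\gamma=\alpha$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f$ has level $k$, then $u_f=at_k-v$, where $a\ne0$ and $v$ is a linear
form in $t_1,\dots,t_{k-1}$. Its inverse expands as
$\sum_{m\ge0}v^m(at_k)^{-m-1}$. This series involves only negative powers of
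$t_k$, only nonnegative powers of the earlier variables, and none of the later
variables. So if a level $k\le s$ is missing from $\supp\gamma$, then $t_k$ has
only nonnegative exponents in $u^{-\gamma}$. If the highest level $k$ present
exceeds $s$, then $t_k$ has only negative exponents. In both cases the
coefficient vanishes.

(ii) If $f\ne e_k$, then $f$ and some of $e_1,\dots,e_k$ form a cycle of $G$.
Since $\supp\alpha$ is unbroken, $f$ is not the smallest arc of this cycle.
Hence $f\succ e_k$.

(iii) Suppose that $\varphi_\alpha(u^{-\gamma})\ne0$. The forms of the arcs of
$\supp\gamma$ are independent, so by (i) we have
$\supp\gamma=\{f_1,\dots,f_s\}$ with $f_k$ of level $k$. The forms of
$f_1,\dots,f_k$ span the same space as $t_1,\dots,t_k$. If $f_k\ne e_k$, then
$e_k$ and some of $f_1,\dots,f_k$ form a cycle, and by (ii) its smallest arc is
$e_k$. This is impossible, as $\supp\gamma$ is unbroken. Thus $f_k=e_k$ for all
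$k$. Then $u^{-\gamma}$ is a monomial in $t_1,\dots,t_s$, and the claim follows.
\end{proof}

The next lemma compares different trees. It is essential that the arc $e$ depends
only on the two trees, since this allows us to choose the operator afterwards.

\begin{lemma}\label{L:separate}
Let $T'<T$ be $n$-ary trees, and give $T$ the standard order. There is a movable
arc $e$ of $T$ with the following property. If $\alpha:T\to\N$ has unbroken
support and $\alpha(e)>0$, then $\varphi_\alpha(u^{-\gamma})=0$ for every
$\gamma:T'\to\N$.
\end{lemma}

\begin{proof}
Choose a common node $(a,b)$ whose division points $j'_0,\dots,j'_n$ in $T'$ are
lexicographically smaller than its division points $j_0,\dots,j_n$ in $T$. Let
$t$ be the first index at which they differ. Then $1\le t\le n-1$ and
\[
j_{t-1}<j'_t<j_t<b.
\]
The arc $e=(j_{t-1},j_t)$ of $T$ is not a leaf and not a last child, so it is
movable.

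Let $\alpha$ be as in the statement, with support $\{e_1\succ\dots\succ e_s\}$
and $e=e_k$. By Lemma~\ref{L:dual}(i), it suffices to show that $T'$ has no arc
of level $k$.

We first claim that none of $e_1,\dots,e_{k-1}$ has an endpoint strictly between
$j_{t-1}$ and $b$. Let $(i,j)$ be one of these arcs. It is larger than $e$, hence
movable, and so $i\le j_{t-1}$ by~\eqref{E:order}. If $j_{t-1}<j<b$, then $(i,j)$
is strictly contained in $(a,b)$, hence in one of its children, and this child
must be $e$. Then $i=j_{t-1}$ and $j\le j_t$, which contradicts $(i,j)\succ e$.
The claim is proved.

In particular, $j_t$ is an isolated vertex of the forest
$\{e_1,\dots,e_{k-1}\}$. An arc $f$ of level $k$ must therefore join $j_t$ to a
vertex $v$ in the component of $j_{t-1}$. By the claim, $v$ is not strictly
between $j_{t-1}$ and $b$.

Suppose that $f\in T'$. Since $a<j_t<b$, the arc $f$ lies in a child of $(a,b)$
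in $T'$. Since $j_t>j'_t$, this child is contained in the interval $[j'_t,b]$.
So $j_{t-1}<v\le b$, and it follows that $v=b$ and $f=(j_t,b)$.

Now $b-j_t\equiv1\pmod r$, because $f$ is an arc. On the other hand,
$b-j_t\equiv n-t\pmod r$, because $[j_t,b]$ is the union of $n-t$ arcs. As
$1\le n-t\le r$, we get $t=n-1$. Thus $f$ is the last child of $(a,b)$ in $T$.
It is not movable, so $f\prec e_k$. This contradicts Lemma~\ref{L:dual}(ii).
\end{proof}

\subsection{A basis of the free algebra}\label{S:basis}

\begin{proposition}\label{P:basis}
For arbitrary weights, the elements $[T,\alpha]$, where $(T,\alpha)$ runs over
the normal decorated trees of degree $p$, form a basis of $B(p)$. The morphism
$\rho:B\to\cR$ is injective.
\end{proposition}

\begin{proof}
These elements span $B(p)$ by Lemma~\ref{L:span}. Both assertions follow once we
show that their images under $\rho$ are linearly independent.

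Suppose first that all weights are $0$. The $d$ factors in~\eqref{E:rho} involve
disjoint sets of variables. We may therefore regard $\rho[T,\alpha]$ as the
element $u^{-\alpha_1}\otimes\dots\otimes u^{-\alpha_d}$ of
$\kk(u_1,\dots,u_p)^{\otimes d}$. Assume that there is a nontrivial linear
relation, and choose a pair $(T,\alpha)$ occurring in it with $T$ as large as
possible. By $(\mathrm N_1)$ we can form
\[
\varphi=\varphi_{\alpha_1}\otimes\dots\otimes\varphi_{\alpha_d},
\]
using the standard order on $T$. By Lemma~\ref{L:dual}(iii), $\varphi$ takes the
value $1$ on $\rho[T,\alpha]$, and vanishes on $\rho[T,\gamma]$ for every other
normal decoration $\gamma$ of $T$. If $T'<T$, let $e$ be the arc given by
Lemma~\ref{L:separate}. By $(\mathrm N_2)$ we have $\alpha_c(e)>0$ for some $c$,
and the $c$-th factor of $\varphi$ kills every $\rho[T',\gamma]$. So the
coefficient of $(T,\alpha)$ in the relation is zero, a contradiction.

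For arbitrary weights, replace each $u_{c,i}$ by $\varepsilon u_{c,i}$ and expand
in powers of $\varepsilon$. The expansion of $\rho[T,\alpha]$ begins with
$\varepsilon^{-\sum_c|\alpha_c|}$ times the corresponding function of weight $0$.
The lowest power of $\varepsilon$ in a nontrivial relation would thus give a
nontrivial relation in weight $0$.
\end{proof}

\begin{remark}
The reductions in Lemma~\ref{L:span} have coefficients in
$\Z[\lambda_1,\dots,\lambda_d]$, and the normal trees are independent over the
fraction field of this ring. They therefore form a basis over this ring and, by
base change, over every commutative ring.
\end{remark}

Lemma~\ref{L:cycles}, applied to a binary product and a cycle with $n$ sides,
shows that a binary Baxter operator satisfies~\eqref{E:baxter} for the $n$-fold
product; compare~\cite{AB2}. So there is a morphism $B_{n,d}\to B_{2,d}$ that
fixes $x$. It commutes with $\rho$, which gives the following.

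\begin{corollary}\label{C:binary}
The canonical morphism $B_{n,d}\to B_{2,d}$ is injective.
\end{corollary}

\section{Combinatorics of the free algebras}\label{S:comb}

For $\bm=(m_1,\dots,m_d)\in\N^d$, let $\bb(p;\bm)$ be the number of normal
decorated trees of degree $p$ with $|\alpha_c|=m_c$ for all $c$. When all weights
vanish, $B$ is graded by the number of occurrences of each operator, and
Proposition~\ref{P:basis} gives
\[
\bb(p;\bm)=\dim\mathcal{RB}_{n,d}(p,m_1,\dots,m_d).
\]
For arbitrary weights there is only a filtration. By Lemma~\ref{L:span} and
Proposition~\ref{P:basis}, the numbers $\bb(p;\bm)$ are then the dimensions of
the associated graded components. We put
\[
\BB=\sum_{p,\,\bm}\bb(p;\bm)\,x^pq_1^{m_1}\cdots q_d^{m_d}.
\]

\subsection{Counting decorations}\label{S:counting}

Call a total order on a tree \emph{top-down} if every arc is smaller than the
arcs strictly contained in it.

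\begin{lemma}\label{L:count}
Let $G$ be a tree.
\begin{enumerate}
\item[(i)] In a top-down order, a set of arcs is unbroken if and only if it omits
at least one child of every node.
\item[(ii)] In any total order, the sum of $q^{|\alpha|}$ over the functions
$\alpha:G\to\N$ with unbroken support is
\[
H_G(q)=\frac{1}{(1-q)^{|G|}}\prod_{e\text{ node of }G}\bigl(1-q^{k(e)}\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a top-down order, the broken circuits are the sets of sides of the cycles.
Given a cycle, take a minimal arc of $G$ that is a union of at least two of its
sides. All children of this arc are sides of the cycle. So every broken circuit
contains the set of children of some node, and this set is itself a broken
circuit.

(ii) The sum equals $\sum_X\bigl(q/(1-q)\bigr)^{|X|}$, where $X$ runs over the
unbroken sets. By Whitney's theorem~\cite{Wh}, the chromatic polynomial of the
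graph $G$ is $\sum_X(-1)^{|X|}t^{p+1-|X|}$, whatever the order. So we may use a
top-down order. By (i), the root then contributes $1/(1-q)$, and the children of
a node $e$ contribute $(1-q^{k(e)})/(1-q)^{k(e)}$.
\end{proof}

\begin{lemma}\label{L:restrict}
Let $T$ be an $n$-ary tree with the standard order, and let $U$ be a set of
movable arcs. A subset of $T\setminus U$ is unbroken in $T$ if and only if it is
unbroken in $T\setminus U$, with the induced order.
\end{lemma}

\begin{proof}
The last side of a cycle is strictly contained in the top and has the same right
endpoint. It is therefore the last child of its parent, and is not movable. Hence
the smallest arc of a cycle of $T$ is never movable. If a broken circuit avoids
$U$, so does the whole cycle.
\end{proof}

\subsection{Generating series}\label{S:series}

Let $\kappa_j=\frac{1}{rj+1}\binom{rj+1}{j}$ be the Fuss--Catalan numbers. Their
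generating series $K(z)=\sum_{j\ge0}\kappa_jz^j$ satisfies $K=1+zK^r$. Put
\[
g(y)=y\,K(-y^r)=\sum_{j\ge0}(-1)^j\kappa_j\,y^{rj+1},
\]
so that $g=y(1-g^r)$. For $S\subseteq[d]$ write $q_S=\prod_{c\in S}q_c$.

\begin{proposition}\label{P:series}
The series $\BB$ is the unique power series in $x$ without constant term such that
\begin{equation}\label{E:series}
x=\sum_{j\ge0}(-1)^j\kappa_j\,\BB^{rj+1}\prod_{c=1}^d\bigl(1-q_c^{rj+1}\bigr)
=\sum_{S\subseteq[d]}(-1)^{|S|}\,g(q_S\BB).
\end{equation}
In particular, $\BB$ is algebraic over $\mathbb Q(x,q_1,\dots,q_d)$.
\end{proposition}

\begin{proof}
We impose $(\mathrm N_2)$ by inclusion and exclusion. By Lemmas~\ref{L:count}
and~\ref{L:restrict}, the coefficient of $x^p$ in $\BB$ is
\begin{equation}\label{E:sieve}
\sum_{T}\sum_{U}(-1)^{|U|}\prod_{c=1}^dH_{T\setminus U}(q_c),
\end{equation}
where $T$ runs over the $n$-ary trees of degree $p$, and $U$ over the sets of
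movable arcs of $T$.

Fix a tree $G$. To choose $(T,U)$ with $T\setminus U=G$ is to replace each node
of $G$, with $rj+1$ children say, by an $n$-ary tree with $j$ nodes in which no
node is a last child. Such trees have only $r$ available positions below each
node, so there are $\kappa_j$ of them. Each contributes $j-1$ arcs to $U$.

Put $h=\prod_c(1-q_c)^{-1}$. It follows that $\BB$ is the sum over all trees $G$
of a product of factors: $h$ for each arc, $x$ for each leaf, and
$(-1)^{j-1}\kappa_j\prod_c(1-q_c^{rj+1})$ for each node with $rj+1$ children.
Decomposing $G$ at its root, we obtain
\begin{equation}\label{E:fixed}
\BB=h\bigl(x+\psi(\BB)\bigr),\qquad
\psi(y)=\sum_{j\ge1}(-1)^{j-1}\kappa_j\,y^{rj+1}\prod_{c=1}^d\bigl(1-q_c^{rj+1}\bigr).
\end{equation}
This is the first equality in~\eqref{E:series}. The second follows by expanding
the product over $c$. Thus $\BB$ is the compositional inverse of an algebraic
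series whose linear coefficient is $h^{-1}$.
\end{proof}

\begin{example}
For $n=2$ we have $g(y)=y/(1+y)$. With one operator, \eqref{E:series} becomes
$x(1+\BB)(1+q\BB)=(1-q)\BB$, in agreement with the series found in~\cite{AM}.
With two operators it becomes
\[
x=\frac{\BB}{1+\BB}-\frac{q_1\BB}{1+q_1\BB}-\frac{q_2\BB}{1+q_2\BB}
+\frac{q_1q_2\BB}{1+q_1q_2\BB}.
\]
For $n=3$ we have $g(y)=\bigl(\sqrt{1+4y^2}-1\bigr)/(2y)$.
\end{example}

\subsection{Dimensions of the homogeneous components}\label{S:dimensions}

Define
\[
a(w,\ell)=\frac{\ell}{w}\binom{rw}{w-\ell}\quad\text{for $w\ge1$ and
$0\le\ell\le w$},\qquad a(0,0)=1.
\]
By Lagrange inversion~\cite[Theorem 5.4.2]{St}, applied to the equation
$K-1=z\bigl(1+(K-1)\bigr)^r$, this is the coefficient of $z^w$ in
$(K(z)-1)^\ell$.

\begin{proposition}\label{P:formula}
Let $p=rw+1$. Then
\begin{multline}\label{E:formula}
\bb(p;\bm)=\sum(-1)^{w-\ell+\sum_S|S|\ell_S}\;\frac{(p+\ell-1)!}{p!}
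\prod_{S\subseteq[d]}\frac{a(w_S,\ell_S)}{\ell_S!}\\
\times\prod_{c=1}^d\binom{m_c-s_c+p+\ell-1}{p+\ell-1}.
\end{multline}
The sum is over all families of integers $0\le\ell_S\le w_S$, indexed by the
subsets $S$ of $[d]$, such that $\sum_Sw_S=w$. Here
\[
\ell=\sum_S\ell_S,\qquad s_c=\sum_{S\ni c}(rw_S+\ell_S),
\]
and the $c$-th binomial coefficient is zero when $m_c<s_c$.
\end{proposition}

\begin{proof}
Treat $h$ as an independent variable in~\eqref{E:fixed}. By Lagrange inversion,
the coefficient of $h^N$ in $\BB$ is
$\frac1N[y^{N-1}]\bigl(x+\psi(y)\bigr)^N$. Writing $N=p+\ell$, we get
\begin{equation}\label{E:lagrange}
[x^p]\,\BB=\sum_{\ell\ge0}\frac{(p+\ell-1)!}{p!\,\ell!}\,h^{p+\ell}\,
[y^{p+\ell-1}]\,\psi(y)^\ell .
\end{equation}
Now $\psi(y)=\sum_S(-1)^{|S|}\delta(q_Sy)$, where
$\delta(y)=-y\bigl(K(-y^r)-1\bigr)$. Moreover,
\[
\delta(q_Sy)^{\ell_S}=\sum_{w_S\ge\ell_S}(-1)^{w_S-\ell_S}\,a(w_S,\ell_S)\,
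(q_Sy)^{rw_S+\ell_S}.
\]
Expand $\psi^\ell$ in~\eqref{E:lagrange} by the multinomial theorem. A term has
degree $p+\ell-1$ in $y$ exactly when $\sum_Sw_S=w$, and its degree in $q_c$ is
$s_c$. It remains to extract, for each $c$, the coefficient of $q_c^{m_c}$ in
$q_c^{s_c}(1-q_c)^{-p-\ell}$. This is the binomial coefficient
in~\eqref{E:formula}.
\end{proof}

\begin{example}
Take $n=3$, $d=1$, $p=5$ and $m_1=4$. Three terms of~\eqref{E:formula} are
nonzero, and $\bb(5;4)=630-252-42=336$. There are $378$ operator monomials of this
degree, so the relations among them span a space of dimension $42$. This agrees
with the $42$ distinct consequences of the Baxter identity obtained
in~\cite[\S2]{AB2}.
\end{example}

\begin{remark}\label{R:numerator}
Dividing~\eqref{E:series} by $\prod_c(1-q_c)$ shows that
\[
[x^p]\,\BB=\frac{N_p(q_1,\dots,q_d)}{\prod_c(1-q_c)^p}
\]
for a polynomial $N_p$ with integer coefficients. With
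$A_k=\prod_c(1+q_c+\dots+q_c^{k-1})$, the first ones are
\[
N_1=1,\qquad N_n=A_n,\qquad N_{2n-1}=nA_n^2-(n-1)A_{2n-1}.
\]
The value $N_p(1,\dots,1)$ is interpreted in Section~\ref{S:dend}.
\end{remark}

\section{Identities of iterated integrals and sums}\label{S:integrals}

In this section $\kk=\RR$. Let $E_N$ be the algebra of functions on $\RR^d$
spanned by the functions $M\exp(a_1s_1+\dots+a_ds_d)$, where $M$ is an
$N\times N$ matrix and all $a_c$ are positive. The partial integrals
$\int_{-\infty}^{s_c}$ are commuting Baxter operators of weight $0$ on $E_N$.

Similarly, let $E'_N$ be the algebra of functions on $\Z^d$ spanned by the
functions $M\prod_c(1+a_c)^{s_c}$, with $M$ and $a_c$ as before. The partial sums
over the values strictly less than $s_c$ are commuting Baxter operators of
weight~$1$ on $E'_N$.

\begin{proposition}\label{P:integrals}
Consider a multilinear identity of degree $p$ in the $n$-fold product and $d$
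operators. If it holds in $E_{p+1}$, then it follows from total associativity, the
commutativity of the operators, and~\eqref{E:baxter} with $\lambda=0$. The same is
true for $E'_{p+1}$, with $\lambda=1$.
\end{proposition}

\begin{proof}
Modulo these axioms, the identity has the form
\[
\sum_\sigma b_\sigma(x_{\sigma(1)},\dots,x_{\sigma(p)})=0,
\]
where $\sigma$ runs over the permutations and $b_\sigma\in B(p)$. Fix $\sigma$ and
positive numbers $a_{c,i}$. Substitute for $x_{\sigma(i)}$ the matrix unit in
position $(i,i+1)$, multiplied by $\exp\bigl(\sum_ca_{c,i}s_c\bigr)$ in the first
case and by $\prod_c(1+a_{c,i})^{s_c}$ in the second. All terms other than
$b_\sigma$ vanish.

In both cases the $c$-th operator, applied to the factors $i+1,\dots,j$, divides
by the value of $u_{c,(i,j)}$ at the point $(a_{c,i})$. By~\eqref{E:rho}, the
rational function $\rho(b_\sigma)$ vanishes at all points with positive
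coordinates. Hence $\rho(b_\sigma)=0$, and $b_\sigma=0$ by
Proposition~\ref{P:basis}.
\end{proof}

\section{Connections with dendriform algebras and quadri-algebras}\label{S:dend}

In this section all weights are $0$. Following~\cite{AB2}, define an operation for
each $\epsilon\in\{1,\dots,n\}^d$ by
\[
\omega_\epsilon(x_1,\dots,x_n)=\tilde x_1\cdots\tilde x_n,\qquad
\tilde x_i=\Bigl(\prod_{c\,:\,\epsilon_c\ne i}\beta_c\Bigr)(x_i).
\]
Let $\cF$ be the free nonsymmetric operad on $n^d$ operations $\omega_\epsilon$ of
arity $n$, and let $\theta:\cF\to B$ be the resulting morphism of operads. The
\emph{quadratic relations} are the elements of the kernel of $\theta$ in arity
$2n-1$. Let $D=D_{n,d}$ be the quotient of $\cF$ by the ideal that they generate.

For $n=2$ and $d=1,2,3$, this is the operad of dendriform algebras,
quadri-algebras and octo-algebras. The embedding below is due to Ebrahimi-Fard and
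Guo~\cite{EG} for dendriform algebras. The dimensions for quadri-algebras were
conjectured in~\cite{AL} and established by Vallette~\cite{Va}. Our interest is in
$n\ge3$. For $n=3$, Au and Bremner found $10$ quadratic relations when $d=1$, and
$50$ when $d=2$.

\begin{proposition}\label{P:dend}
The morphism $D\to B$ is injective. The series $\DD=\sum_p\dim D(p)\,x^p$ is
determined by
\begin{equation}\label{E:dend}
x=\sum_{j\ge0}(-1)^j\kappa_j\,(rj+1)^d\,\DD^{rj+1}.
\end{equation}
In particular, $\dim D(p)=N_p(1,\dots,1)$, and the space of quadratic relations has
dimension $(n-1)(2n-1)^d$.
\end{proposition}

\begin{proof}
Let $G$ be a tree. Call $X\subseteq G$ \emph{full} if it does not contain the root
and becomes a spanning tree of the graph $G$ when the root is added. Let $W_G$ be
the span of the rational functions $u^{-X}=\prod_{e\in X}u_e^{-1}$ with $X$ full.

Give $G$ any order in which the root is smallest. Suppose that a full set $X$
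contains $C\setminus\{g\}$, where $g$ is the smallest arc of a cycle $C$. The root
is not in $C$: otherwise it would be $g$, and $X$ together with the root would
contain $C$. The relation $R_C$ expresses $u^{-X}$ through the sets
$(X\cup\{g\})\setminus\{f\}$ with $f\in C\setminus\{g\}$, and these are again full.
By this reduction and Lemma~\ref{L:dual}(iii), the functions $u^{-X}$ with $X$ full
and unbroken form a basis of $W_G$.

Consider in particular a top-down order. A full set has
$p-1=\sum_e\bigl(k(e)-1\bigr)$ elements. By Lemma~\ref{L:count}(i), the full
unbroken sets are exactly the sets that consist of all children but one of each
node. (Such a set together with the root is unbroken and has $p$ arcs, so it is a
spanning tree.) We call the corresponding basis of $W_G$ the \emph{product basis}.
It shows that
\begin{equation}\label{E:dimW}
\dim W_G=\prod_{e\text{ node of }G}k(e).
\end{equation}

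For an $n$-ary tree $T$, let $\cF_T\subseteq\cF$ be the span of the monomials of
shape $T$. Such a monomial selects one child of each node for each $c$. So
$\rho\theta$ maps these monomials bijectively onto the product basis of
$W_T^{\otimes d}$, and it identifies $\cF_T$ with $W_T^{\otimes d}$.

Let $e$ be a movable arc of $T$, and put $G=T\setminus\{e\}$. Then $W_G$ is
contained in both $W_T$ and $W_{T_e}$. We claim that the two preimages of any
$v\in W_G^{\otimes d}$, in $\cF_T$ and in $\cF_{T_e}$, are equal in $D$. We may
take $v$ in the product basis. Then $v$ is a product of factors, one for each node
of $G$. The factor of a node with $n$ children is one of the operations
$\omega_\epsilon$. The factor of the node with $2n-1$ children can be expanded in
the product basis of either of the two relevant trees with two nodes. The
difference of these two expansions is a quadratic relation, because $\rho$ is
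injective. Composing it with the operations at the remaining nodes gives the
difference of the two preimages of $v$. This proves the claim.

Now use the standard order on $T$. The space $W_T^{\otimes d}$ has a basis indexed
by the tuples $(X_1,\dots,X_d)$ of full unbroken sets. If all the $X_c$ omit a
movable arc $e$, then the basis element lies in
$W_{T\setminus\{e\}}^{\otimes d}$. By the claim, it is equal in $D$ to an element of
$\cF_{T_e}$. By induction on $T$, the space $D(p)$ is spanned by the tuples whose
union contains all movable arcs. Their images in $B$ are distinct normal decorated
trees, which are linearly independent by Proposition~\ref{P:basis}. So $D\to B$ is
injective, and these tuples form a basis of $D(p)$.

By Lemma~\ref{L:restrict}, their number is given by~\eqref{E:sieve} with each
$H_{T\setminus U}(q_c)$ replaced by $\dim W_{T\setminus U}$. In view
of~\eqref{E:dimW}, the argument of Proposition~\ref{P:series}
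yields~\eqref{E:dend}. Comparison with Remark~\ref{R:numerator} gives
$\dim D(p)=N_p(1,\dots,1)$. In particular,
\[
\dim D(2n-1)=n^{2d+1}-(n-1)(2n-1)^d,
\]
while $\dim\cF(2n-1)=n^{2d+1}$.
\end{proof}

Table~\ref{T:dend} lists the first values.

\begin{table}[!ht]
\centering
\begin{tabular}{|c|c||c|c|c|c|}
\hline
$n$ & $d$ & Relations & $\dim D(n)$ & $\dim D(2n-1)$ & $\dim D(3n-2)$\\
\hline\hline
2 & 1 & 3 & 2 & 5 & 14\\
2 & 2 & 9 & 4 & 23 & 156\\
2 & 3 & 27 & 8 & 101 & 1544\\
\hline
3 & 1 & 10 & 3 & 17 & 119\\
3 & 2 & 50 & 9 & 193 & 5393\\
3 & 3 & 250 & 27 & 1937 & 183911\\
\hline
\end{tabular}
\medskip
\caption{Quadratic relations and dimensions of the operads $D_{n,d}$}
\label{T:dend}
\end{table}

\begin{thebibliography}{99}

\bibitem{AL} M. Aguiar and J.-L. Loday, \emph{Quadri-algebras}, J. Pure Appl.
Algebra \textbf{191} (2004), 205--221.

\bibitem{AM} M. Aguiar and W. Moreira, \emph{Combinatorics of the free Baxter
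algebra}, Electron. J. Combin. \textbf{13} (2006), R17.

\bibitem{AB1} Y. H. Au and M. R. Bremner, \emph{Enumerating multi-operator
monomials in commutative and noncommutative settings}, arXiv:2604.25731 (2026).

\bibitem{AB2} Y. H. Au and M. R. Bremner, \emph{Ternary analogs of dendriform
algebras and quadri-algebras}, arXiv:2610.37848 (2026).

\bibitem{BGLW} R. Bai, L. Guo, J. Li and Y. Wu, \emph{Rota--Baxter $3$-Lie
algebras}, J. Math. Phys. \textbf{54} (2013), 063504.

\bibitem{Ba} G. Baxter, \emph{An analytic problem whose solution follows from a
simple algebraic identity}, Pacific J. Math. \textbf{10} (1960), 731--742.

\bibitem{BV} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes. I. Rational
functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{32} (1999), 715--741.

\bibitem{Ca} P. Cartier, \emph{On the structure of free Baxter algebras}, Adv.
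Math. \textbf{9} (1972), 253--265.

\bibitem{Ch} F. Chapoton, \emph{The anticyclic operad of moulds}, Int. Math. Res.
Not. (2007), Art. ID rnm078.

\bibitem{EG} K. Ebrahimi-Fard and L. Guo, \emph{Rota--Baxter algebras and
dendriform algebras}, J. Pure Appl. Algebra \textbf{212} (2008), 320--339.

\bibitem{GS} L. Guo and W. Y. Sit, \emph{Enumeration and generating functions of
Rota--Baxter words}, Math. Comput. Sci. \textbf{4} (2010), 313--337.

\bibitem{Le} P. Leroux, \emph{On some remarkable operads constructed from Baxter
operators}, arXiv:math/0311214 (2003).

\bibitem{PS} N. Proudfoot and D. Speyer, \emph{A broken circuit ring}, Beitr\"age
Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem{Ro} G.-C. Rota, \emph{Baxter algebras and combinatorial identities. I},
Bull. Amer. Math. Soc. \textbf{75} (1969), 325--329.

\bibitem{St} R. P. Stanley, \emph{Enumerative combinatorics}, Vol.~2, Cambridge
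University Press, 1999.

\bibitem{Sz} A. Szenes, \emph{Iterated residues and multiple Bernoulli
polynomials}, Internat. Math. Res. Notices (1998), no.~18, 937--956.

\bibitem{Va} B. Vallette, \emph{Manin products, Koszul duality, Loday algebras and
Deligne conjecture}, J. Reine Angew. Math. \textbf{620} (2008), 105--164.

\bibitem{Wh} H. Whitney, \emph{A logical expansion in mathematics}, Bull. Amer.
Math. Soc. \textbf{38} (1932), 572--579.

\end{thebibliography}

\end{document}
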